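\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The critical density of the nonhomogeneous frog model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on $\Z^d$, $d\geq 3$, in which each site $x$ independently holds a sleeping frog with probability $p(x)$. Popov proved in 2001 that for $p(x)=\alpha|x|^{-2}$ the model passes from transience to recurrence at some constant $\alpha_c\in(0,\infty)$. We show that $\alpha_c=(d-2)^2G(0,0)/(8d)$, where $G$ is the Green function of simple random walk, and that the critical model is transient. Both facts follow from a series test that locates the transition for every density of order at most $|x|^{-2}$, radial or not. For radial densities in the critical window the test becomes a necessary and sufficient condition, expressed by the oscillation of a differential equation. We also find the dimension of the visited set, which jumps from $(d+2)/2$ to $d$ at the critical point.
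\end{abstract}

\section{Introduction}

In the frog model one particle, or frog, starts awake at the origin and all others start asleep. Frogs that are awake perform independent simple random walks and wake every sleeping frog whose site they visit. We work on $\Z^d$ with $d\geq 3$. Independently for each $x\neq0$, the site $x$ holds one sleeping frog with probability $p(x)$ and is empty otherwise. The model is \emph{transient} if almost surely finitely many frogs visit the origin, and \emph{recurrent} if almost surely infinitely many do. By Fubini's theorem, either statement then holds for almost every initial configuration. Our subject is how small $p$ can be before recurrence is lost.

Three earlier results lead up to ours. Telcs and Wormald \cite{TW} proved that the model with $p\equiv1$ is recurrent in every dimension, although each individual frog is transient.

Popov \cite{Popov} (see also the survey \cite{PopovSurvey}) then found the critical rate of decay. He proved that there is a constant $\alpha_c=\alpha_c(d)\in(0,\infty)$ such that the model is
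\begin{equation}\label{popov}
\begin{array}{ll}
\text{transient}&\text{if }p(x)\leq\alpha|x|^{-2}\text{ for large }|x|,\text{ with }\alpha<\alpha_c,\\[2pt]
\text{recurrent}&\text{if }p(x)\geq\alpha|x|^{-2}\text{ for large }|x|,\text{ with }\alpha>\alpha_c.
\end{array}
\end{equation}
This leaves open the value of $\alpha_c$ and the behavior at $\alpha=\alpha_c$. We know of no later work that determines either. Recent work on sparse frog models, such as \cite{FK}, concerns the speed of spread at a small constant density.

The third result is one-dimensional. Rosenberg \cite{Rosenberg} considered frogs on $\Z$ with a leftward drift, where the number of frogs at $j\geq1$ has generating function $f_j$ and these frogs step left with probability $p_j$. Under monotonicity assumptions he showed that the model is transient exactly when
\[
\sum_{n\geq2}\ \prod_{j=1}^{n-1}f_j\Big(1-\Big(\frac{1-p_j}{p_j}\Big)^{n-j}\Big)=\infty .
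\]
His idea is to wake all the frogs at the outset and to express the question through a count whose mean is an explicit series. He then shows, by removing the frogs near the origin and restarting the model, that the count cannot be finite unless its mean is finite. We give a series test of a similar form for Popov's problem.

\bigskip
\noindent{\bf Statement and discussion of results.} Let $G$ be the Green function of simple random walk, and put
\[
\gamma=1/G(0,0),\qquad H(x,y)=\gamma G(x,y),\qquad \kappa=(d-2)/2 .
\]
Thus $H(x,y)$ is the probability that a walk from $x$ ever visits $y$. For a function $q\geq0$ on $\Z^d\setminus\{0\}$ and $R\geq1$, define
\begin{equation}\label{series}
S_R(q)=\sum_{n=1}^{\infty}\ \sum_{|x_1|,\dots,|x_n|\geq R}H(0,x_1)q(x_1)H(x_1,x_2)q(x_2)\cdots q(x_n)H(x_n,0).
\end{equation}
We call $q$ \emph{subcritical} if $S_R(q)<\infty$ for some $R$. When all frogs are awake, $S_R(p)$ bounds the expected number of chains of distant frogs that lead from the origin back to the origin.

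\begin{theorem}\label{thm:main}
The following hold for the frog model on $\Z^d$, $d\geq3$, with density $p$.
\begin{enumerate}
\item[(a)] If $p$ is subcritical, the model is transient.
\item[(b)] Suppose $p(x)=O(|x|^{-2})$. If the model is not recurrent, then $tp$ is subcritical for every $t\in(0,1)$.
\item[(c)] Suppose $p(x)\asymp|x|^{-2}$ for large $|x|$. There is $\beta>0$ such that, if the model is not recurrent, then $(1-|x|^{-\beta})p(x)$ is subcritical.
\end{enumerate}
\end{theorem}

Parts (a) and (b) locate the transition for any profile of order at most $|x|^{-2}$ (Section \ref{ss:profile}). Part (c) shows that the series is accurate up to a polynomially small relative change of the density. For the radial densities of Theorem \ref{thm:radial} this error is harmless, and we obtain a necessary and sufficient condition. It gives
\begin{equation}\label{alphac}
\alpha_c=\frac{(d-2)^2}{8d}\,G(0,0)
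\end{equation}
(about $0.0632$ for $d=3$), and it shows that the model is transient at $\alpha=\alpha_c$. It also reveals a second transition, at $b=(d-2)^{-2}$, for the densities $\alpha_c|x|^{-2}(1+b/\log^2|x|)$. Finally, Theorem \ref{thm:dim} gives the dimension of the visited set for every $\alpha$.

Part (a) is the familiar comparison with a branching process; see \cite{Popov}, and \cite{MV} for branching walks with spatially varying rates. The constant $\kappa^2$ behind \eqref{alphac} is that of Hardy's inequality, whose lattice form is studied in \cite{KPP}. The work lies in (b) and (c). Unlike a branching process, the frog model uses up its sleeping frogs, and we must show that this does not move the threshold. We do so with a supermartingale (Proposition \ref{prop:key}), weighted by an eigenfunction as is customary for multitype branching processes and inhomogeneous random graphs \cite{BJR}.

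\section{Transience vs.\ recurrence for general densities}

\subsection{The awake model and the sets $A_\Lambda$}

Let $X_x$ be the indicator that $x\neq0$ holds a frog. Attach an independent simple random walk to every site $x$, including the origin, and let $\cR_x$ be its range. This is the \emph{awake model}: every trajectory is present, whether or not its frog is ever woken.

Let $\Lambda\subset\Z^d\setminus\{0\}$. A \emph{chain} in $\Lambda$ from $z$ to $y$ is a sequence of distinct sites $z=x_0,x_1,\dots,x_n,x_{n+1}=y$, with $n\geq0$, such that $x_1,\dots,x_n$ are occupied sites of $\Lambda$ and $x_{i+1}\in\cR_{x_i}$ for $0\leq i\leq n$. Let $A_\Lambda$ be the set of $y\in\Lambda$ reached by a chain in $\Lambda$ from $0$. These are the sites of $\Lambda$ that get visited when the sleeping frogs outside $\Lambda$ are removed. The set $A_\Lambda$ increases with $\Lambda$. We write
\[
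\Lambda_R=\{x:|x|\geq R\},\qquad A_R=A_{\Lambda_R},\qquad A=A_1,\qquad D_k=\{x:2^k\leq|x|<2^{k+1}\}.
\]
So $A\cup\{0\}$ is the visited set of the original model. We also put
\[
\Theta(B)=\sum_{y\in B}p(y)|y|^{2-d},\qquad K^q_\Lambda f(x)=\sum_{y\in\Lambda}H(x,y)q(y)f(y),\qquad \cL f(x)=f(x)-\frac1{2d}\sum_{y\sim x}f(y).
\]
We write $K^q_R$ for $K^q_{\Lambda_R}$, and omit the superscript when $q=p$. Note that $\cL K^q_\Lambda f=\gamma qf1_\Lambda$ whenever $f\geq0$ and $K^q_\Lambda f$ is finite.

Positive constants $c,C$ may change from line to line. In this section they depend only on $d$ and on the constants in the bounds assumed on $p$, unless we say otherwise. The standard estimate $H(x,y)\asymp(1+|x-y|)^{2-d}$ (see \cite[Theorem 4.3.1]{LL}) gives
\begin{equation}\label{shell}
\sum_{y\in B}H(x,y)\leq C|B|^{2/d},\qquad\qquad \sum_{y\in D_k}H(x,y)\asymp2^{2k}\Big(1\wedge\frac{2^k}{|x|}\Big)^{d-2}.
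\end{equation}
Summing over shells, for $0<\tau<d-2$ and with constants that depend on $\tau$,
\begin{equation}\label{power}
\sum_{|y|\geq2^m}H(x,y)|y|^{-2-\tau}\asymp(|x|\vee2^m)^{-\tau}.
\end{equation}

For finite $\Lambda$, let $\lambda_q(\Lambda)$ be the spectral radius of the matrix $(H(x,y)q(y))_{x,y\in\Lambda}$. It increases with $q$ and with $\Lambda$. If it is positive, a nonnegative eigenvector $\phi$ extends to a strictly positive function on $\Z^d$ through the formula $\phi=\lambda_q(\Lambda)^{-1}K^q_\Lambda\phi$. We call this extension the \emph{eigenfunction}. The first lemma is a standard fact about positive operators.

\begin{lemma}\label{lem:perron}
The following are equivalent:
\begin{enumerate}
\item[(i)] $q$ is subcritical;
\item[(ii)] for some $R$ there is $h:\Z^d\to(0,\infty)$ with $K^q_Rh\leq h$;
\item[(iii)] for some $R$, $\lambda_q(\Lambda)\leq1$ for all finite $\Lambda\subset\Lambda_R$.
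\end{enumerate}
\end{lemma}

\begin{proof}
All three hold if $q$ has finite support, so assume it does not. For fixed $z$ we have $H(z,\cdot)\asymp H(0,\cdot)$. Hence under (i) the function
\begin{equation}\label{neumann}
h=\sum_{n\geq0}(K^q_R)^nH(\cdot,0)
\end{equation}
is finite everywhere, and it satisfies (ii). Clearly (ii) implies (iii).

Given (iii), exhaust $\Lambda_R$ by finite sets $\Lambda^{(n)}$ and take eigenfunctions with $\phi_n(0)=1$. Then $\phi_n\geq K^q_{\Lambda^{(n)}}\phi_n$, and $\phi_n(z)$ is bounded away from $0$ and $\infty$ for each $z$. A subsequential limit satisfies (ii) by Fatou's lemma.

Given (ii), choose $y\in\Lambda_R$ with $q(y)>0$, and $R'>|y|$. Then $h\geq K^q_{R'}h+bH(\cdot,0)$ for some $b>0$. Iterating this gives $S_{R'}(q)\leq h(0)/b$.
\end{proof}

\begin{lemma}\label{lem:first}
For $g\geq0$,
\[
\E\sum_{y\in A\cap\Lambda_R}p(y)g(y)\leq\sum_{|z|<R}\ \sum_{n\geq1}K_R^ng(z).
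\]
\end{lemma}

\begin{proof}
Cut a chain from $0$ to $y\in\Lambda_R$ at its last site $z$ with $|z|<R$. What remains is a chain in $\Lambda_R$ from $z$ to $y$. Distinct sites $z,x_1,\dots,x_n,y$ form such a chain with probability $H(z,x_1)p(x_1)\cdots p(x_n)H(x_n,y)$. Sum over all choices.
\end{proof}

We will reveal $A_\Lambda$ by the following \emph{exploration}. Fix an enumeration of $\Z^d$ and let $B_0=\cR_0\cap\Lambda$. At step $n\geq1$, let $x_n$ be the first site of $B_{n-1}\setminus\{x_1,\dots,x_{n-1}\}$ and reveal $(X_{x_n},\cR_{x_n})$. Set $B_n=B_{n-1}\cup(\cR_{x_n}\cap\Lambda)$ if $X_{x_n}=1$, and $B_n=B_{n-1}$ otherwise. If no site is left to examine, the exploration stays frozen. Given the past, the revealed pair has its original law. A site that enters some $B_n$ is examined after finitely many further steps, so $A_\Lambda=\bigcup_nB_n=\{x_1,x_2,\dots\}$.

\begin{lemma}\label{lem:01}
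(i) Almost surely on $\{\Theta(A)=\infty\}$, every site is visited by infinitely many frogs.

\noindent(ii) Let $g\geq0$. If $\sum_{y\in A}p(y)g(y)<\infty$ with positive probability, then $\sum_{y\in A_R}p(y)g(y)\to0$ almost surely as $R\to\infty$.
\end{lemma}

\begin{proof}
(i) Explore $A$. The conditional probability that step $n$ reveals a frog visiting $z$ is $p(x_n)H(x_n,z)$. Apply L\'evy's conditional Borel--Cantelli lemma.

(ii) Let $E$ be the event that $\sum_{A_R}pg<\infty$ for some $R$, or equivalently for all large $R$. It is unaffected by changing $(X_x,\cR_x)$ at finitely many sites $x\neq0$. It is also unaffected by permuting finitely many steps of the walk from $0$. By the Hewitt--Savage law, its conditional probability given $(X_x,\cR_x)_{x\neq0}$ is $0$ or $1$. By Kolmogorov's law, this conditional probability is constant. So $\Prob(E)=1$. The claim follows since $A_{R'}\subset A_R\cap\Lambda_{R'}$ for $R'\geq R$.
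\end{proof}

For a weight $\mu\geq0$ on $\Z^d$, write $H\mu(x)=\sum_yH(x,y)\mu(y)$ and $\mu(B)=\sum_{y\in B}\mu(y)$. By the strong Markov property, a walk from $x$ visits both $y$ and $z$ with probability at most $H(x,y)H(y,z)+H(x,z)H(z,y)$. So $\mu(\cR_x)$ has mean $H\mu(x)$ and second moment at most $2H(\mu\,H\mu)(x)$. Since $e^{-u}\leq1-u+u^2/2$ for $u\geq0$, we get, whenever $H\mu(x)<\infty$,
\begin{equation}\label{onestep}
\E\,e^{-\mu(\cR_x)}\leq1-H\mu(x)+H(\mu\,H\mu)(x).
\end{equation}

The next proposition says that the visited set cannot remain thin if the mean growth exceeds the losses from depletion and from fluctuations.

\begin{prop}\label{prop:key}
Let $\phi:\Z^d\to(0,\infty)$ have $K_\Lambda\phi$ finite. Let $\cB$ be a nonempty measurable family of subsets of $\Lambda$ that is closed under taking subsets. Suppose that on $\Z^d$
\begin{equation}\label{drift}
K_B\phi+K_\Lambda(\phi\,K_\Lambda\phi)\leq K_\Lambda\phi-\phi\qquad\text{for all }B\in\cB .
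\end{equation}
Then
\[
\Prob\Big(A_\Lambda\in\cB\ \text{ and }\sum_{y\in A_\Lambda}p(y)\phi(y)<\infty\Big)\leq1-\phi(0).
\]
\end{prop}

\begin{proof}
Put $\mu_B=p\phi1_{\Lambda\setminus B}$. By \eqref{onestep} and \eqref{drift},
\begin{equation}\label{laplace}
\E\,e^{-\mu_B(\cR_x)}\leq1-\phi(x)\qquad\text{for all }x\in\Z^d,\ B\in\cB.
\end{equation}
Explore $A_\Lambda$, and let $Z_n$ be the sum of $p\phi$ over $B_n\setminus\{x_1,\dots,x_n\}$. It is almost surely finite, and
\[
Z_n-Z_{n-1}=-p(x_n)\phi(x_n)+X_{x_n}\,\mu_{B_{n-1}}(\cR_{x_n}).
\]
If $B_{n-1}\in\cB$, then by \eqref{laplace} the conditional mean of $e^{-(Z_n-Z_{n-1})}$ is at most
\[
e^{p(x_n)\phi(x_n)}\big(1-p(x_n)\phi(x_n)\big)\leq1.
\]
So $e^{-Z_{n\wedge T}}$ is a supermartingale, where $T=\inf\{n:B_n\notin\cB\}$. Its initial mean is at most $1-\phi(0)$, by \eqref{laplace} with $x=0$ and $B=\emptyset$. On the event in the statement, $T=\infty$ and $Z_n\to0$, because every site of $A_\Lambda$ is eventually examined. Fatou's lemma completes the proof.
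\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need three more lemmas, in which we assume $p(x)\leq C|x|^{-2}$. Call a function $\phi$ on $\Z^d$ \emph{$L$-regular} if
\[
L^{-1}u(|x|)\leq\phi(x)\leq Lu(|x|)
\]
for some $u:[0,\infty)\to(0,\infty)$ such that $u(r)$ is nonincreasing and $r^{d-2}u(r)$ is nondecreasing. In particular $u(r/2)\leq2^{d-2}u(r)$.

For $0\leq q\leq p$, $f\geq0$, $B\subset\Lambda_R$ and $0<\delta\leq1/2$, we have
\begin{equation}\label{split}
K^q_Bf(x)\leq C(\delta^2+R^{-2})\max_{|y-x|\leq\delta|x|}f(y)+C\delta^{2-d}\sum_{y\in B}q(y)f(y)(|x|\vee|y|)^{2-d}.
\end{equation}
Indeed, if $y\in B$ and $|y-x|\leq\delta|x|$, then $q(y)\leq C|x|^{-2}$ and $|x|\geq R/2$. The sum of $H(x,y)$ over such $y$ is at most $C(1+\delta^2|x|^2)$. Every other $y$ satisfies $|x-y|\geq\delta(|x|\vee|y|)/2$.

\begin{lemma}\label{lem:harnack}
There are constants $L$ and $R_0$ with the following property. If $0\leq q\leq p$, $\Lambda\subset\Lambda_{R_0}$ is finite, and $\lambda=\lambda_q(\Lambda)\geq1$, then $\lambda\leq L$ and the eigenfunction $\phi$ is $L$-regular.
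\end{lemma}

\begin{proof}
By \eqref{power}, $K^q_\Lambda|x|^{-\kappa}\leq C|x|^{-\kappa}$ on $\Lambda$, so $\lambda\leq C$. Put
\[
u(r)=\lambda^{-1}\sum_{y\in\Lambda}q(y)\phi(y)(r\vee|y|)^{2-d}.
\]
This function has the two required monotonicity properties. Also $\phi(x)\geq cu(|x|)$, since $1+|x-y|\leq3(|x|\vee|y|)$ for $y\neq0$. The quantity $M=\sup_x\phi(x)/u(|x|)$ is finite because $\Lambda$ is finite. Applying \eqref{split} with density $q/\lambda$ gives $M\leq C(\delta^2+R_0^{-2})M+C\delta^{2-d}$. Choose $\delta$ and $R_0$ so that the coefficient of $M$ on the right is at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:margin}
Given $L$ and $\lambda>1$, there are $\theta,\rho,R_1>0$ with the following property. If $\Lambda\subset\Lambda_{R_1}$, and $\phi$ is $L$-regular with $\lambda\phi\leq K_\Lambda\phi\leq L\phi$ on $\Z^d$, then
\[
\Prob\Big(\Theta(A_\Lambda)\leq\theta\ \text{ and }\sum_{y\in A_\Lambda}p(y)\phi(y)<\infty\Big)\leq1-\rho .
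\]
\end{lemma}

\begin{proof}
Scale $\phi$ so that $\phi(0)=\rho$. Then $\phi\leq L^2\rho$, so $K_\Lambda(\phi K_\Lambda\phi)\leq L^4\rho\,\phi$. The two monotonicity properties of $u$ give $u(|y|)(|x|\vee|y|)^{2-d}\leq u(|x|)|y|^{2-d}$. Hence by \eqref{split}, for $B\subset\Lambda$,
\[
K_B\phi\leq CL^2\big(\delta^2+R_1^{-2}+\delta^{2-d}\Theta(B)\big)\phi .
\]
Choose $\delta$, and then $R_1$, $\theta$ and $\rho$, so that the two bounds add up to at most $(\lambda-1)\phi$ when $\Theta(B)\leq\theta$. Now apply Proposition \ref{prop:key} with $\cB=\{B\subset\Lambda:\Theta(B)\leq\theta\}$.
\end{proof}

The third lemma improves finiteness to geometric decay.

\begin{lemma}\label{lem:decay}
Suppose $p(x)\asymp|x|^{-2}$ for large $|x|$. There is $\beta_1>0$ such that for every $R$, almost surely on $\{\Theta(A_R)<\infty\}$,
\[
|A_R\cap D_k|/|D_k|=O(2^{-\beta_1k})\qquad\text{as }k\to\infty .
\]
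\end{lemma}

\begin{proof}
Fix $k$ with $2^k\geq R$. For $B$ with $|B\cap D_k|\leq|D_k|/2$, put $\mu=b2^{-2k}1_{D_k\setminus B}$. By \eqref{shell} we can fix the constant $b>0$, independently of $k$, so that $H\mu\leq1/2$ everywhere. For $|x|\geq2^k$ we have $H\mu(x)\geq c2^{k(d-2)}|x|^{2-d}$. So \eqref{onestep} gives, for some constant $c_1>0$ and all such $x$,
\[
\E\,e^{-X_x\mu(\cR_x)}\leq1-\tfrac12p(x)H\mu(x)\leq\exp\big(-c_12^{k(d-2)}p(x)|x|^{2-d}\big).
\]
It follows that in the exploration of $A_R$ the process
\[
W_n=\exp\Big(c_12^{k(d-2)}\,\Theta\big(\{x_1,\dots,x_n\}\cap\Lambda_{2^k}\big)-b2^{-2k}|B_n\cap D_k|\Big),
\]
stopped when $|B_n\cap D_k|>|D_k|/2$, is a supermartingale with $W_0\leq1$. By Fatou's lemma and Markov's inequality, the probability that it is never stopped and has limit at least $e^k$ is at most $e^{-k}$.

Put $T_k=\Theta(A_R\cap\Lambda_{2^k})$. By the Borel--Cantelli lemma, almost surely for all large $k$,
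\begin{equation}\label{alternative}
|A_R\cap D_k|>|D_k|/2\qquad\text{or}\qquad T_k\leq C2^{-kd}|A_R\cap D_k|+Ck2^{-k(d-2)} .
\end{equation}
The lower bound on $p$ gives $2^{-kd}|A_R\cap D_k|\leq C(T_k-T_{k+1})$. If $\Theta(A_R)<\infty$ then $T_k\to0$, so the first alternative in \eqref{alternative} fails for large $k$. The second then yields $T_{k+1}\leq(1-c)T_k+Ck2^{-k}$. Thus $T_k=O(2^{-\beta_1k})$ for a constant $\beta_1>0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Part (a).} The event $\{y\in A\}$ is independent of $(X_y,\cR_y)$. So the expected number of initially sleeping frogs that visit the origin is $\E\sum_{y\in A}p(y)H(y,0)$. This is finite by Lemma \ref{lem:first} with $g=H(\cdot,0)$ and the finiteness of \eqref{neumann}.

\medskip
For the other two parts, suppose the model is not recurrent. By Lemma \ref{lem:01},
\begin{equation}\label{vanish}
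\Theta(A_R)\to0\quad\text{almost surely as }R\to\infty .
\end{equation}

\medskip
\noindent{\bf Part (b).} Suppose $tp$ is not subcritical, where $0<t<1$. By Lemma \ref{lem:perron}, every $\Lambda_R$ contains a finite set $\Lambda$ with $\lambda_p(\Lambda)>1/t$. For large $R$, Lemma \ref{lem:harnack} shows that its eigenfunction satisfies the hypotheses of Lemma \ref{lem:margin} with $\lambda=1/t$. Hence
\[
\Prob(\Theta(A_R)\leq\theta)\leq\Prob(\Theta(A_\Lambda)\leq\theta)\leq1-\rho ,
\]
where $\theta$ and $\rho$ do not depend on $R$. This contradicts \eqref{vanish}.

\medskip
\noindent{\bf Part (c).} Let $\beta\in(0,1]$, to be fixed below, and suppose $(1-|x|^{-\beta})p$ is not subcritical. Take $R=2^m$ large, and on $\Lambda_R$ put
\[
\epsilon(x)=\tfrac12(|x|/R)^{-2\beta},\qquad q=(1-\epsilon)p .
\]
For $|x|\geq R^2$ we have $q\geq(1-|x|^{-\beta})p$. By Lemma \ref{lem:perron} there is $M$ such that $\Lambda=D_m\cup\dots\cup D_M$ has $\lambda=\lambda_q(\Lambda)>1$. Let $\phi$ be the eigenfunction, scaled so that $\phi(0)=\rho$. By Lemma \ref{lem:harnack} it is $L$-regular, with some profile $u$, and $\lambda\leq L$. Since $K_\Lambda((1-\epsilon)\phi)=\lambda\phi$, we have
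\begin{equation}\label{room}
K_\Lambda\phi-\phi\geq K_\Lambda(\epsilon\phi),\qquad K_\Lambda\phi\leq2L\phi .
\end{equation}
We will bound each term on the left of \eqref{drift} by $\frac12K_\Lambda(\epsilon\phi)$. The constants below do not depend on $\beta$, $m$, $M$ or $\rho$.

For $m\leq k\leq M$, put $U_k=\sum_{j=k}^Mu(2^j)$, and put $U_{M+1}=0$. Evaluate $\phi\geq K_\Lambda\phi/(2L)$ at a point of $D_k$, and use \eqref{shell} and the lower bound on $p$. This gives $U_k\leq Cu(2^k)=C(U_k-U_{k+1})$. Hence $U_k$ decreases geometrically, starting from $U_m\leq Cu(0)$. So there is a constant $\beta_2>0$ with
\[
\phi(x)\leq C\rho\,(|x|/R)^{-\beta_2}\qquad\text{for }x\in\Lambda .
\]
Now fix $\beta=\min(1,\beta_2/2,\beta_1/d)$. By \eqref{room}, $\phi K_\Lambda\phi\leq C\rho\,\epsilon\phi$ on $\Lambda$. We fix $\rho$ so small that
\begin{equation}\label{fluct}
K_\Lambda(\phi K_\Lambda\phi)\leq\tfrac12K_\Lambda(\epsilon\phi).
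\end{equation}

Next, for $\theta\in(0,1)$ put $\theta_k=\theta\,2^{-d\beta(k-m)}$, and let $\cB$ consist of the sets $B\subset\Lambda$ with $|B\cap D_k|\leq\theta_k|D_k|$ for $m\leq k\leq M$. For $B\in\cB$ and every $x$,
\[
\sum_{y\in B\cap D_k}H(x,y)\leq C\theta_k^{2/d}\sum_{y\in D_k}H(x,y).
\]
For $|x|\leq2^{k+2}$ this follows from \eqref{shell}. For larger $|x|$ it holds because $H(x,\cdot)$ varies by a bounded factor on $D_k$. The functions $p$ and $\phi$ also vary by bounded factors on $D_k$, and there $\theta_k^{2/d}\asymp\theta^{2/d}\epsilon$. Summing over $k$, we can therefore fix $\theta$ so small that
\begin{equation}\label{deplete}
K_B\phi\leq C\theta^{2/d}K_\Lambda(\epsilon\phi)\leq\tfrac12K_\Lambda(\epsilon\phi).
\end{equation}
By \eqref{room}, \eqref{fluct} and \eqref{deplete}, Proposition \ref{prop:key} applies. So $\Prob(A_\Lambda\in\cB)\leq1-\rho$ for every large $m$.

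On the other hand, by \eqref{vanish} and Lemma \ref{lem:decay}, there are almost surely an integer $R'$ and a finite $C'$, both random, with $|A_{R'}\cap D_k|\leq C'2^{-\beta_1k}|D_k|$ for all $k$. Once $m$ is large, $A_\Lambda\subset A_{R'}$. Moreover, since $d\beta\leq\beta_1$,
\[
C'2^{-\beta_1k}\leq C'2^{-\beta_1m}\,2^{-d\beta(k-m)}\leq\theta_k\qquad\text{for all }k\geq m .
\]
Thus $\Prob(A_\Lambda\in\cB)\to1$ as $m\to\infty$, a contradiction.
\end{proof}

\subsection{Popov's theorem for an arbitrary profile}\label{ss:profile}

Let $w\geq0$ be any function with $w(x)=O(|x|^{-2})$, and put
\[
\lambda_\infty(w)=\lim_{R\to\infty}\ \sup\{\lambda_w(\Lambda):\Lambda\subset\Lambda_R\text{ finite}\}.
\]
Suppose $p=\alpha w$ outside a finite set. By Lemma \ref{lem:perron} and parts (a) and (b) of Theorem \ref{thm:main}, the model is transient if $\alpha\lambda_\infty(w)<1$ and recurrent if $\alpha\lambda_\infty(w)>1$. For $w=|x|^{-2}$, \eqref{power} gives $\lambda_\infty(w)<\infty$, and \eqref{shell} gives $\lambda_w(D_k)\geq c$. Since adding frogs can only enlarge $A$, this recovers \eqref{popov}.

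Some upper bound on $p$ is needed in (b). Let $p=1$ on infinitely many pairs of adjacent sites and $p=0$ elsewhere, with the pairs so sparse that $\sum_xp(x)|x|^{2-d}<\infty$. The model is then transient even with every frog awake. Yet $\lambda_p$ takes the same value, greater than $1$, on each pair.

\section{Applications of Theorem \ref{thm:main}}

From now on $\alpha_c$ denotes the number in \eqref{alphac}, so that $2d\gamma\alpha_c=\kappa^2$. Constants may now depend on all the fixed data of the problem.

\subsection{Sharp conditions for radial densities}

An equation $f''+Qf=0$ is \emph{nonoscillatory} if it has a solution that is positive on some half-line $[s_0,\infty)$. We use Sturm's comparison theorem \cite[Chapter XI]{Hartman} in the following form: lowering $Q$ preserves nonoscillation.

\begin{theorem}\label{thm:radial}
Let $a\geq0$ be a bounded Lipschitz function on a half-line such that $a-\alpha_c$ does not change sign. Suppose that for some $\varepsilon>0$
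\[
p(x)=\frac{a(\log|x|)}{|x|^2}+O(|x|^{-2-\varepsilon}).
\]
Then the model is transient if the equation
\begin{equation}\label{ode}
f''(s)+\frac{(d-2)^2}{4}\Big(\frac{a(s)}{\alpha_c}-1\Big)f(s)=0
\end{equation}
is nonoscillatory, and it is recurrent otherwise.
\end{theorem}

\noindent\emph{Remark 1.} Taking $a$ constant shows that the model with $p(x)=\alpha|x|^{-2}$ for large $|x|$ is transient for $\alpha\leq\alpha_c$ and recurrent for $\alpha>\alpha_c$. So \eqref{alphac} is indeed Popov's constant. For $a(s)=\alpha_c(1+b/s^2)$, \eqref{ode} is Euler's equation $f''+\kappa^2bs^{-2}f=0$, which is nonoscillatory exactly when $\kappa^2b\leq1/4$. This is the second transition mentioned in the introduction.

\medskip
\noindent\emph{Remark 2.} The theorem also holds if the number of frogs at $x$ is Poisson with mean $p(x)$. The proof of Theorem \ref{thm:main}(a) uses only the means. For recurrence, keep one frog at each occupied site, which changes the density by $O(|x|^{-4})$.

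\begin{proof}[Proof of Theorem \ref{thm:radial}]
Put $Q=\kappa^2(a/\alpha_c-1)$. We first assume $Q\geq0$. Consider any $q\geq0$ such that, for some $\varepsilon'>0$,
\begin{equation}\label{class}
\gamma q(x)=\frac{\kappa^2+Q(\log|x|)}{2d|x|^2}+O(|x|^{-2-\varepsilon'}).
\end{equation}
We show that $q$ is subcritical if and only if \eqref{ode} is nonoscillatory. Fix $0<\eta<\min(\varepsilon',1)$.

We will use the following expansion. Let $f$ be $C^2$ with $f''$ locally Lipschitz, put $N=|f|+|f'|$, and suppose $|f''|+|f'''|\leq CN$ almost everywhere. By Gronwall's inequality, $N$ varies by a bounded factor on intervals of length one. The function $F(x)=|x|^{-\kappa}f(\log|x|)$ has Euclidean Laplacian $|x|^{-2-\kappa}(f''-\kappa^2f)$. Within distance one of $x$, its Hessian is Lipschitz with constant $O(|x|^{-3-\kappa}N)$. So Taylor's formula gives
\begin{equation}\label{taylor}
\cL F(x)=|x|^{-2-\kappa}\Big(\frac{\kappa^2f-f''}{2d}+O\big(N/|x|\big)\Big),
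\end{equation}
where $f$, $f''$ and $N$ are evaluated at $\log|x|$.

\medskip
\noindent(i) \emph{Suppose $v$ is $C^1$ on a half-line and $v'+v^2+Q\leq e^{-\eta s}(1+|v|)$. Then $v\to0$, and $f''+(Q+e^{-\eta s})f=0$ is nonoscillatory.}

\smallskip
Since $Q\geq0$, for $s\geq0$ we have $v'\leq-v^2/2+2e^{-\eta s}$. So $v_1=v+(2/\eta)e^{-\eta s}$ satisfies $v_1'\leq-v^2/2$. If $v_1$ were ever negative, then from that point on $v\leq v_1<0$ and $v_1'\leq-v_1^2/2$. This would send $v_1$ to $-\infty$ in finite time. Hence $v_1$ decreases to a finite limit. The function $v$ has the same limit, and $v_1'\leq-v^2/2$ forces it to be $0$.

Now $v_2=v+(4/\eta)e^{-\eta s}$ satisfies
\[
v_2'+v_2^2+Q\leq(-3+o(1))e^{-\eta s}\leq-e^{-\eta s}
\]
for large $s$. The positive function $\exp\int v_2$ solves an equation with coefficient $-v_2'-v_2^2\geq Q+e^{-\eta s}$. Sturm's theorem finishes the step.

\medskip
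\noindent(ii) \emph{If \eqref{ode} is nonoscillatory, then $q$ is subcritical.}

\smallskip
Apply (i) to the logarithmic derivative of an eventually positive solution of \eqref{ode}. This gives an eventually positive solution $f$ of $f''+(Q+e^{-\eta s})f=0$. Applying (i) again shows $f'/f\to0$. So for large $|x|$ the function $F=|x|^{-\kappa}f(\log|x|)$ is positive and decreasing in $|x|$, and $N\leq2f$. By \eqref{taylor} and \eqref{class}, $\cL F\geq\gamma qF$ for large $|x|$.

Regard $F$ as a function of the radius, and put $h(x)=F(|x|\vee R_1)$ with $R_1$ large. For $|x|\leq R_1$ the function $h$ takes its maximal value, so $\cL h\geq0$. For $|x|>R_1$ we have $h=F$ at $x$ and $h\leq F$ at its neighbors, so $\cL h\geq\cL F$. A nonnegative function with $\cL h\geq0$ dominates the Green potential of $\cL h$. Therefore, for $R>R_1$,
\begin{equation}\label{flatten}
h(x)\geq\sum_{|y|\geq R}G(x,y)\,\cL F(y)\qquad\text{for all }x\in\Z^d.
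\end{equation}
The right side is at least $K^q_Rh(x)$, so $q$ is subcritical by Lemma \ref{lem:perron}.

\medskip
\noindent(iii) \emph{If $q$ is subcritical, then \eqref{ode} is nonoscillatory.}

\smallskip
The positive function $h$ in \eqref{neumann} satisfies $\cL h=\gamma qh$ on $\Lambda_R$. Suppose \eqref{ode} is oscillatory. For large $s_1$, let $f$ be the solution on $[s_1-1,\infty)$ of
\[
f''+Qf=e^{-\eta s}(|f|+|f'|),\qquad f(s_1)=0,\quad f'(s_1)=1 .
\]
This equation is globally Lipschitz in $(f,f')$, so $f$ exists and $N$ never vanishes. The expansion \eqref{taylor} applies, uniformly in $s_1$. If $f$ stayed positive after $s_1$, then (i) applied to $f'/f$, together with Sturm's theorem, would make \eqref{ode} nonoscillatory. So $f$ has a next zero $s_2$.

Because $|f''|\leq CN$, there is $c>0$, independent of $s_1$, such that $f'$ does not vanish within distance $c$ of a zero of $f$. Hence $s_2-s_1\geq c$, and $f\leq0$ on $[s_1-c,s_1]\cup[s_2,s_2+c]$. Let $U=\{x\in\Z^d:s_1<\log|x|<s_2\}$ and $F=|x|^{-\kappa}f(\log|x|)$. If $s_1$ is large, then $U$ is a nonempty finite subset of $\Lambda_R$, $F>0$ on $U$, and $F\leq0$ at the neighbors of $U$ outside $U$. Moreover, on $U$,
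\[
\cL F-\gamma qF=|x|^{-2-\kappa}N\Big(-\frac{|x|^{-\eta}}{2d}+O\big(|x|^{-1}+|x|^{-\varepsilon'}\big)\Big)<0 .
\]
Let $x$ maximize $F/h$ over $U$, and let $t>0$ be the maximum. Then $F\leq th$ at every neighbor of $x$. So $\cL F(x)\geq t\cL h(x)=\gamma q(x)F(x)$, a contradiction.

\medskip
To finish the case $Q\geq0$, note that $p\asymp|x|^{-2}$ for large $|x|$, and that both $p$ and $(1-|x|^{-\beta})p$ satisfy \eqref{class}. If \eqref{ode} is nonoscillatory, then (ii) and Theorem \ref{thm:main}(a) give transience. If it is oscillatory, then (iii) and Theorem \ref{thm:main}(c) give recurrence.

If instead $Q\leq0$, then \eqref{ode} is nonoscillatory and $p\leq\alpha_c|x|^{-2}+C|x|^{-2-\varepsilon}$. The right side is subcritical by (ii) with $Q=0$. Hence so is $p$, and the model is transient.
\end{proof}

\subsection{The size of the visited set}

Our last result shows that the transition at $\alpha_c$ is discontinuous. Define the upper mass dimension of the visited set by
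\[
\dim A=\limsup_{r\to\infty}\frac{\log|\{y\in A:|y|\leq r\}|}{\log r}=\inf\Big\{t>0:\sum_{y\in A}|y|^{-t}<\infty\Big\}.
\]

\begin{theorem}\label{thm:dim}
Let $p(x)=\alpha|x|^{-2}$ for large $|x|$, with $\alpha>0$. If $\alpha\leq\alpha_c$, then almost surely
\[
\dim A=2+\frac{d-2}{2}\Big(1-\sqrt{1-\alpha/\alpha_c}\Big).
\]
If $\alpha>\alpha_c$, then almost surely every site of $\Z^d$ is visited.
\end{theorem}

\begin{proof}
Let $\alpha>\alpha_c$. By Lemma \ref{lem:perron} and Remark 1's threshold, proved in step (iii) above for every constant $a>\alpha_c$, the density $tp$ is not subcritical for $t<1$ close to $1$. The proof of Theorem \ref{thm:main}(b) then shows that \eqref{vanish} fails. By Lemma \ref{lem:01}(ii), $\Theta(A)=\infty$ almost surely, and Lemma \ref{lem:01}(i) gives the claim.

Now let $\alpha\leq\alpha_c$. Put $b(t)=t(2\kappa-t)$ and $\sigma=\kappa\big(1-\sqrt{1-\alpha/\alpha_c}\big)$. Then $0<\sigma\leq\kappa$, and $b$ is increasing on $[0,\kappa]$. For large $|x|$,
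\begin{equation}\label{powers}
\gamma p(x)=\frac{b(\sigma)}{2d|x|^2},\qquad\qquad \cL|x|^{-t}=\frac{b(t)}{2d}|x|^{-t-2}+O(|x|^{-t-3}).
\end{equation}
We must show that $\sum_{y\in A}p(y)|y|^{-\tau}$ is almost surely finite for $\tau>\sigma$, and almost surely infinite for $0<\tau<\sigma$.

\medskip
\noindent{\bf Upper bound.} It suffices to take $\tau$ slightly larger than $\sigma$. Put $g=|x|^{-\tau}$. Let $F=g$ if $\alpha<\alpha_c$, and $F=|x|^{-\kappa}-g$ if $\alpha=\alpha_c$. In the first case $b(\tau)>b(\sigma)$. In the second, $b(\tau)<b(\kappa)=b(\sigma)$ and $\tau<\kappa+1$. In both cases, for large $|x|$, the function $F$ is positive and decreasing in $|x|$, and \eqref{powers} gives $\cL F\geq\gamma p(F+cg)$.

The argument for \eqref{flatten} now gives a positive function $h$ with $h\geq K_Rh+cK_Rg$. Iterating, $c\sum_{n\geq1}K_R^ng\leq h$. By Lemma \ref{lem:first}, $\sum_{y\in A}p(y)g(y)$ has finite mean.

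\medskip
\noindent{\bf Lower bound.} Let $0<\tau<\sigma$. Choose $b_1$ with $b(\tau)<b_1<b(\sigma)$, and put $\lambda=b(\sigma)/b_1>1$. For $R=2^m$ large, let
\[
\hat g(x)=(|x|/R)^{-\tau}-(|x|/R)^{-\sigma},\qquad g=\hat g\,1_{\Lambda_R}.
\]
Then $g\geq0$, and $g\geq\hat g$ away from the origin. On $\Lambda_R$, \eqref{powers} gives
\[
\cL g\leq\cL\hat g\leq\frac{b_1\hat g}{2d|x|^2}=\frac{\gamma pg}{\lambda}.
\]
Here the error terms are absorbed, for large $R$, by the gap $(b_1-b(\tau))(|x|/R)^{-\tau}/(2d|x|^2)$. Off $\Lambda_R$ we have $\cL g\leq0$.

Put $\phi=K_Rg$. By \eqref{power}, both $\phi$ and $K_R\phi$ are comparable to $(1\vee|x|/R)^{-\tau}$, uniformly in $R$. So $\phi$ is $L$-regular and $K_R\phi\leq L\phi$, for some $L$ independent of $R$. The function $g-\phi/\lambda$ satisfies $\cL(g-\phi/\lambda)\leq0$ on $\Z^d$ and tends to $0$ at infinity. By the maximum principle $\phi\geq\lambda g$, and hence $K_R\phi\geq\lambda\phi$. Lemma \ref{lem:margin} now gives, for all large $R=2^m$,
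\[
\Prob\Big(\Theta(A_R)\leq\theta\ \text{ and }\sum_{y\in A_R}p(y)|y|^{-\tau}<\infty\Big)\leq1-\rho .
\]
Suppose $\sum_{y\in A}p(y)|y|^{-\tau}$ were finite with positive probability. By Lemma \ref{lem:01}(ii), the sum over $A_R$ would tend to $0$ almost surely. That sum dominates $\Theta(A_R)$, because $\tau<d-2$. The probability above would then tend to $1$, a contradiction.
\end{proof}

\end{document}
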